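\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the coarse classification of binary minimal clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brady showed that every non-Taylor binary minimal clone on a finite set is generated by a rectangular band, a $p$-cyclic groupoid, a partial semilattice, a meld, or a dispersive algebra, and that each of these types is given by a ``nice'' property. We give a short, elementary and self-contained proof of both statements.
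\end{abstract}

\tableofcontents

\section{Introduction}

Minimal clones are the atoms of the lattice of clones on a set. Describing them on finite sets is a long-standing problem, surveyed in \cite{csakany, szendrei}. Rosenberg \cite{rosenberg} sorted them into five types, and this paper concerns the type generated by an idempotent binary operation. We begin with some terminology. Throughout, a \emph{groupoid} is a set with an \emph{idempotent} binary operation, written $f(x,y)$ or $xy$. Groupoids are finite, except when we speak of arbitrary members of a variety.

\begin{defn}
An operation is \emph{nontrivial} if it is not a projection. An algebra is a \emph{projection algebra} if all its operations are projections, and is \emph{nontrivial} otherwise. A nontrivial algebra $\bA$ is \emph{clone-minimal} if each of its nontrivial term operations generates $\Clo(\bA)$.
\end{defn}

Clone-minimal groupoids have been determined under various additional hypotheses: when they are abelian \cite{kearnes}, entropic \cite{kearnes-szendrei} or weakly abelian \cite{waldhauser}, and when they have few binary term operations \cite{levai-palfy}. For the general case, Brady \cite{brady} found a coarse classification into classes which are well behaved in the following sense.

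\begin{defn}[\cite{brady}]
A property $\cP$ of finite groupoids $(A,f)$, or of their operations $f$, is \emph{nice} if:
\begin{itemize}
\item[(N1)] $\cP$ can be tested in polynomial time from the table of $f$;
\item[(N2)] whenever $f$ has $\cP$ and $g \in \Clo(f)$ is nontrivial, $\Clo(g)$ contains a nontrivial operation with $\cP$;
\item[(N3)] some fixed nontrivial algebra lies in $\Var(\bA)$ for every nontrivial $\bA$ with $\cP$;
\item[(N4)] $\cP$ is preserved by subalgebras, finite products and homomorphic images.
\end{itemize}
\end{defn}

An idempotent algebra is \emph{Taylor} if some term operation $t$ satisfies a system of identities $t(\dots) \approx t(\dots)$, with variables as arguments, which no projection satisfies. Clone-minimal Taylor algebras are treated in \cite{brady-examples}. The following standard theorem is the only outside result on which our proofs depend.

\begin{thm}[Taylor \cite{taylor}]\label{thm-taylor}
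An idempotent algebra $\bA$ is Taylor if and only if $\Var(\bA)$ contains no two-element projection algebra.
\end{thm}

Here is the theorem we will prove. We abbreviate $(\cdots((xy)y)\cdots)y$, with $k$ factors $y$, by $xy^k$.

\begin{thm}[Brady \cite{brady}]\label{thm-main}
Let $\bA = (A,f)$ be a finite clone-minimal groupoid which is not Taylor. Up to exchanging the two arguments of $f$, one of the following holds:
\begin{enumerate}
\item $\bA$ is a \emph{rectangular band}: $(xy)(zw) \approx xw$;
\item $\bA$ is a \emph{$p$-cyclic groupoid} for some prime $p$: $x(yz) \approx xy$, $(xy)z \approx (xz)y$, and $xy^p \approx x$;
\item $\Clo(f)$ contains a nontrivial \emph{partial semilattice operation} $s$: $s(x,s(x,y)) \approx s(s(x,y),x) \approx s(x,y)$;
\item $\bA$ is a \emph{meld}: $(xy)(zx) \approx xy$;
\item $\bA$ is \emph{dispersive} (Definition \ref{defn-dispersive}).
\end{enumerate}
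Moreover, being a rectangular band, a $p$-cyclic groupoid for a fixed prime $p$, a partial semilattice, a meld, or a dispersive algebra is in each case a nice property.
\end{thm}

The $p$-cyclic groupoids are due to P{\l}onka \cite{plonka} and partial semilattice operations to Bulatov \cite{bulatov}. Melds appear, without the name, in the work of L\'evai and P\'alfy \cite{levai-palfy}. So does the variety $\cD$ of groupoids satisfying
\begin{gather}
x(yx) \approx (xy)x \approx (xy)y \approx (xy)(yx) \approx xy, \tag{$\cD 1$}\label{D1}\\
x\big((\cdots((xy_1)y_2)\cdots)y_n\big) \approx x \qquad (n \ge 0). \tag{$\cD 2$}\label{D2}
\end{gather}
These identities force every entry of the table
\[
\begin{array}{c|cccc}
\bD & x & xy & y & yx\\ \hline
x & x & x & xy & xy\\
xy & xy & xy & xy & xy\\
y & yx & yx & y & y\\
yx & yx & yx & yx & yx
\end{array}
\]
and the table satisfies them, so $\bD$ is the free algebra of $\cD$ on $x,y$.

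\begin{defn}[\cite{brady}]\label{defn-dispersive}
A groupoid $\bA$ is \emph{dispersive} if it satisfies \eqref{D2} and, whenever $\{a,b\}$ is not a subalgebra of $\bA$, the algebra $\Sg_{\bA^2}\{(a,b),(b,a)\}$ has $\bD$ as a homomorphic image.
\end{defn}

The only earlier proof of Theorem \ref{thm-main} that we know of is the original one, and we keep its overall plan: pass to a minimal nontrivial piece of $\bA$, study its free algebra on two generators, and carry the conclusions back to $\bA$. Two changes make the argument much shorter.

The first concerns the passage to the minimal piece. In \cite[Lemma 3]{brady} this rests on the theory of linked subdirect relations. We use one family of identities instead (Lemma \ref{lem-reduction}).

The second, and more important, is the choice of generator for the clone. If a nontrivial operation $h$ satisfies $h(h(x,y),y) \approx h(x,y)$, we multiply with $h$ rather than $f$. Then
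\[
h(u,v) = x \;\;\implies\;\; h(x,v) = x,
\]
and this implication separates the melds from the dispersive algebras (Lemma \ref{lem-idempotent}). It replaces \cite[Lemma 8]{brady} and the case analysis in \cite[Theorem 18]{brady}. The study of circular composition in \cite[Theorem 15]{brady} then becomes unnecessary as well. We also make no use of the classification of clone-minimal Taylor algebras, Rosenberg's theorem, \'Swierczkowski's lemma, or the structure theory of $p$-cyclic groupoids.

Section \ref{s-tools} contains two general lemmas. Section \ref{s-types} describes the five types and shows that they are nice; it is largely a condensed form of the corresponding verifications in \cite{brady}. Section \ref{s-proof} proves the classification.

\section{Tools used throughout the paper}\label{s-tools}

A groupoid is \emph{left-zero} if it satisfies $xy \approx x$. We write $\bL$ and $\bR$ for the two-element groupoids satisfying $xy \approx x$ and $xy \approx y$, respectively. A term \emph{begins with} $x$ if its leftmost variable is $x$, that is, if it has the form $(\cdots((xt_1)t_2)\cdots)t_k$ with $k \ge 0$. In a left-zero groupoid such a term takes the value of $x$. The identities \eqref{D2} say that $xt \approx x$ for all terms $t$ beginning with $x$.

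The \emph{right orbit} $O(c)$ of an element $c$ is the least set which contains $c$ and is closed under right multiplication by arbitrary elements. Any union of right orbits is a subalgebra.

We will twice use the fact that if $\phi$ maps an $n$-element set to itself, then $\psi = \phi^{n!}$ satisfies $\psi \circ \psi = \psi$.

An \emph{absorption identity} is one of the form $t(x_1,\dots,x_n) \approx x_1$. Our main tool says that such an identity can be checked on almost any set we like.

\begin{lem}\label{lem-test}
Let $\bA$ be a clone-minimal groupoid, and let $U$ be a subset of some member of $\Var(\bA)$ which is not a projection subalgebra. If an absorption identity holds whenever its variables take values in $U$, then it holds in $\bA$.
\end{lem}
\begin{proof}
Let the identity be $t \approx x_1$. Since $|U| \ge 2$, we have $t \not\approx x_i$ in $\bA$ for $i \ne 1$. If also $t \not\approx x_1$, then $t$ is nontrivial, so $f$ is expressed by a term in $t$ throughout $\Var(\bA)$. But then $f$ acts as a projection on $U$.
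\end{proof}

When $U$ is a nontrivial algebra, this is \cite[Lemma 3.6]{kearnes} and \cite[Lemma 2.1]{levai-palfy}. When $U$ consists of two free generators, it is the ``no semiprojections'' argument of \cite{waldhauser, brady}. Other small sets $U$ are used in the same way in \cite{waldhauser}.

The second lemma, also observed in \cite{brady}, lets us change the generator of the clone.

\begin{lem}\label{lem-orbits}
Let $\bA$ be a clone-minimal groupoid with $\bL \in \Var(\bA)$, and let $g(x,y)$ be a term which begins with $x$ and is nontrivial on $\bA$. Then $f(x,y)$ is expressed by a term in $g$ which begins with $x$. Hence $f$ and $g$ have the same right orbits in every member of $\Var(\bA)$.
\end{lem}
\begin{proof}
By minimality, $f$ is expressed by a term in $g$. Both operations are the first projection on $\bL$, so this term begins with $x$. Thus $f(c,d)$ lies in the right orbit of $c$ under $g$, and $g(c,d)$ lies in the right orbit of $c$ under $f$.
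\end{proof}

\section{Descriptions of the five types}\label{s-types}

The first four types are defined by finitely many identities, so (N1) and (N4) are automatic for them. We start with rectangular bands, where both of the following results are well known (see \cite{kearnes, levai-palfy}).

\begin{prop}\label{prop-band}
A clone-minimal groupoid $\bA$ with $\bL, \bR \in \Var(\bA)$ is a rectangular band.
\end{prop}
\begin{proof}
The nontrivial algebra $\bL \times \bR$ satisfies $t \approx x$ whenever $x$ is both the leftmost and the rightmost variable of $t$. By Lemma \ref{lem-test}, so does $\bA$. Given $a,b,c,d \in A$, put $e = ad$. Then $ea = a$ and $de = d$, so $(ab)(cd) = ((ea)b)(c(de)) = e$.
\end{proof}

\begin{thm}\label{nice-band}
Being a rectangular band is a nice property.
\end{thm}
\begin{proof}
By induction, each term is equivalent to the product of its leftmost and rightmost variables. So every nontrivial term operation generates $f$, which gives (N2). In a nontrivial rectangular band, choose $ab \ne a$ and $cd \ne d$. Then $\{a,ab\} \cong \bR$ and $\{cd,d\} \cong \bL$, so $\bL \times \bR$ witnesses (N3).
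\end{proof}

\subsection{$p$-cyclic groupoids}

If $xy^p \approx x$, then the map $c \mapsto cy^{p-1}$ is inverse to $c \mapsto cy$. So, as in \cite{kearnes}, the $p$-cyclic groupoids can be defined by the absorption identities
\begin{equation}\label{eq-cyclic}
xy^p \approx x, \qquad (x(yz))y^{p-1} \approx x, \qquad (((xy)z)y^{p-1})z^{p-1} \approx x.
\end{equation}

\begin{thm}\label{nice-cyclic}
For each prime $p$, being a $p$-cyclic groupoid is a nice property.
\end{thm}
\begin{proof}
By $x(yz) \approx xy$, a right factor may be replaced by its leftmost variable. Right multiplications commute and have order dividing $p$, so a term beginning with $x_1$ is equivalent to $(\cdots(x_1x_2^{k_2})\cdots)x_n^{k_n}$ with $0 \le k_i < p$. If it is nontrivial, then some $k_j \ne 0$. Setting $x_j = y$ and all other variables equal to $x$ gives $xy^{k_j}$, and a suitable iterate of this operation is $xy$. This proves (N2).

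If $\bA$ is nontrivial, then the free algebra of $\Var(\bA)$ on $x,y$ consists of the elements $xy^k$ and $yx^k$ with $0 \le k < p$, and the identities determine their products. These $2p$ elements are distinct. Indeed, $xy^k = xy^l$ with $k > l$ gives $xy^{k-l} \approx x$ and hence $xy \approx x$, while $xy^k = yx^l$ gives $x = xy$ on multiplying by $x$ from the left. So this free algebra does not depend on $\bA$, which proves (N3).
\end{proof}

\subsection{Partial semilattice operations}

The following construction is due to Bulatov \cite{bulatov}, in the form given in \cite{brady-examples, brady}.

\begin{lem}\label{lem-semilattice}
Let $t$ be an idempotent binary operation on a finite set $A$ with $t(a,b) = t(b,a) = b$ for some $a \ne b$. Then $\Clo(t)$ contains a nontrivial partial semilattice operation.
\end{lem}
\begin{proof}
For a binary operation $g$, let $g^\infty(x,y) = g(x,g(x,\cdots g(x,y)\cdots))$ with $|A|!$ copies of $g$, so that $g^\infty(x,g^\infty(x,y)) \approx g^\infty(x,y)$. Put
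\[
e = t^\infty, \qquad u(x,y) = e(x,e(y,x)), \qquad s = u^\infty.
\]
Any element $d = s(c,c')$ has the form $u(c,c'')$, so $e(c,d) = d$. Therefore $u(d,c) = e(d,e(c,d)) = d$, and hence $s(d,c) = d$. Also $s(c,d) = d$, so $s$ is a partial semilattice operation. Both variables occur in the term defining $s$, so $s$ agrees with $t$ on the semilattice $\{a,b\}$ and is nontrivial.
\end{proof}

\begin{thm}\label{nice-semilattice}
Being a partial semilattice operation is a nice property.
\end{thm}
\begin{proof}
If $s$ is nontrivial, choose $a,b$ with $s(a,b) \ne a$. Then $\{a,s(a,b)\}$ is a two-element semilattice, which gives (N3). A term for a nontrivial $g \in \Clo(s)$ involves at least two variables. Replacing one of them by $x$ and the others by $y$ gives an operation $t \in \Clo(g)$ which agrees with $s$ on this semilattice. Now (N2) follows from Lemma \ref{lem-semilattice}.
\end{proof}

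\subsection{Melds}

Write $a \sim b$ if $ab = a$.

\begin{prop}\label{prop-meld}
A groupoid is a meld if and only if it satisfies the absorption identity
\begin{equation}\label{eq-meld}
x((yx)z) \approx x.
\end{equation}
In a meld, $\sim$ is symmetric, $a \sim ba$ always holds, and $a \sim b$ implies $a \sim bc$.
\end{prop}
\begin{proof}
Either identity implies $a \sim ba$ for all $a,b$: put $y = x$ in the meld identity, or $z = yx$ in \eqref{eq-meld}. It follows that $\sim$ is symmetric, since $ab = a$ gives $ba = b(ab) = b$. Thus $a \sim b$ holds exactly when $b \in Aa$, and exactly when $a \in Ab$. Now \eqref{eq-meld} says that $a \sim b$ implies $a \sim bc$, while the meld identity says that $a \sim b$ implies $bc \sim a$. These statements are equivalent.
\end{proof}

\begin{prop}\label{prop-free-meld}
If $\bA$ is a nontrivial meld, then the free algebra $\bM$ of $\Var(\bA)$ on $x,y$ has exactly the four elements $x,y,xy,yx$, and $cd = c$ in $\bM$ unless $\{c,d\} = \{x,y\}$.
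\end{prop}
\begin{proof}
By Proposition \ref{prop-meld}, both $xy$ and $yx$ are related to $x$ and to $y$, and $yx \sim x$ gives $yx \sim xy$. This determines the multiplication. By nontriviality, $xy$ and $yx$ differ from $x$ and $y$. Finally, commutativity would give $x = x(xy) = (xy)x = xy$.
\end{proof}

\begin{thm}\label{nice-meld}
Being a meld is a nice property.
\end{thm}
\begin{proof}
The algebra $\bM$ witnesses (N3). For (N2), let $\bA$ be a nontrivial meld. For a term $t(x_1,\dots,x_n)$, put $\bar t = t(x,y,\dots,y) \in \bM$. We show by simultaneous induction that, identically in $\bA$,
\[
\bar t = x \;\implies\; t \approx x_1, \qquad\qquad \bar t \ne y \;\implies\; x_1 \sim t.
\]
Both claims are clear for variables, so let $t = uv$. If $\bar t = x$, then $\bar u = x$ and $\bar v \ne y$, so $t \approx x_1v \approx x_1$. If $\bar t \ne y$, then $\bar u \ne y$ or $\bar v = x$, so $x_1 \sim u$ or $v \approx x_1$. In either case $x_1 \sim uv$ by Proposition \ref{prop-meld}.

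Consequently, a nontrivial term beginning with $x_1$ has $\bar t = xy$, and so it generates $f$.
\end{proof}

\subsection{Dispersive algebras}

In this subsection $\bar t$ denotes the element $t(x,y,\dots,y)$ of $\bD$. Since $\bD$ is free, a binary term $g$ with $\bar g = xy$ induces the multiplication of $\bD$. The next result turns Definition \ref{defn-dispersive} into a family of implications.

\begin{prop}\label{prop-dispersive}
Let $\bA$ be a groupoid satisfying \eqref{D2}.
\begin{itemize}
\item[(a)] If $\bar t = x$, then $\bA$ satisfies $t(x_1,\dots,x_n) \approx x_1$.
\item[(b)] $\bA$ is dispersive if and only if, for all $a,b \in A$ and all binary terms $g$ with $\bar g = xy$,
\begin{equation}\label{eq-criterion}
g(a,b) = a \text{ and } g(b,a) = b \;\;\implies\;\; ab = a \text{ and } ba = b.
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
(a) This is clear for variables. If $t = uv$, then $\bar u = x$ and $\bar v \in \{x,xy\}$. So $u \approx x_1$ by induction, $v$ begins with $x_1$, and \eqref{D2} applies.

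(b) Since $x(xy) \approx x$, every two-element subalgebra of $\bA$ is left-zero. So it suffices to show, for $\alpha = (a,b)$ and $\beta = (b,a)$, that $\Sg\{\alpha,\beta\}$ maps onto $\bD$ if and only if $g(\alpha,\beta) \ne \alpha$ whenever $\bar g = xy$.

The complements of $\{x\}$ and of $\{y\}$ are subalgebras of $\bD$, so a surjection must take $\{\alpha,\beta\}$ to $\{x,y\}$. By the symmetry of $\bD$ we may assume that it takes $\alpha$ to $x$. It then takes $g(\alpha,\beta)$ to $xy$, so $g(\alpha,\beta) \ne \alpha$.

For the converse, we check that $s(\alpha,\beta) \mapsto \bar s$ is well defined; it is then a surjective homomorphism. Suppose $s(\alpha,\beta) = t(\alpha,\beta)$. Exchanging coordinates gives $s(\beta,\alpha) = t(\beta,\alpha)$, so by symmetry we may assume that $s$ begins with $x$. Then $\alpha\cdot t(\alpha,\beta) = \alpha$ by \eqref{D2}, so $x\cdot\bar t \ne xy$. Thus both $\bar s$ and $\bar t$ lie in $\{x,xy\}$. If they differ, then the term with value $x$ sends $(\alpha,\beta)$ to $\alpha$ by (a), while the term with value $xy$ does not. This is a contradiction.
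\end{proof}

\begin{thm}\label{nice-dispersive}
Being dispersive is a nice property.
\end{thm}
\begin{proof}
(N1) To test \eqref{D2}, check that $a\cdot O(a) = \{a\}$ for each $a$. To test \eqref{eq-criterion} for a pair $a,b$ which is not left-zero, check that $(a,b,xy)$ is not in the subalgebra of $\bA \times \bA \times \bD$ generated by $(a,b,x)$ and $(b,a,y)$.

(N3) Two-element subalgebras are left-zero, so a nontrivial dispersive $\bA$ has a pair $\{a,b\}$ which is not a subalgebra. Hence $\bD \in \Var(\bA)$.

(N2) Let $t$ be a term which is nontrivial on $\bA$, say beginning with $x_1$, and put $g(x,y) = t(x,y,\dots,y)$. By Proposition \ref{prop-dispersive}(a) we have $\bar g = xy$, so $g$ induces the multiplication of $\bD \in \Var(\bA)$. In particular $g$ is nontrivial on $\bA$. The identities \eqref{D2} for $g$ hold in $\bD$, and therefore in $\bA$ by Proposition \ref{prop-dispersive}(a). Finally, $(A,g)$ inherits \eqref{eq-criterion}: a term in $g$ with value $xy$ in $\bD$ is also such a term in $f$, and a pair which is left-zero for $f$ is left-zero for $g$.

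(N4) Identities and the implications \eqref{eq-criterion} pass to subalgebras and products. Let $\pi$ be a surjective homomorphism from $\bA$, and suppose that $g(c,d) = c$ and $g(d,c) = d$ in its image, where $\bar g = xy$. The map $(a,b) \mapsto (g(a,b),g(b,a))$ preserves the finite set $\pi^{-1}(c) \times \pi^{-1}(d)$, so some positive iterate of it fixes a pair $(a,b)$ in this set. That iterate has the form $(a,b) \mapsto (h(a,b),h(b,a))$ for a term $h$, and $\bar h = xy$ because $(xy)(yx) = xy$ in $\bD$. By \eqref{eq-criterion}, $\{a,b\}$ is left-zero, and hence so is $\{c,d\}$.
\end{proof}

\section{Proof of the classification}\label{s-proof}

The argument has three steps.
\begin{itemize}
\item Outside cases 1 and 3 of Theorem \ref{thm-main}, we find a nontrivial subalgebra $\bB$ whose free algebra on two generators is the union of two left-zero subalgebras (Lemma \ref{lem-reduction}).
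\item If some nontrivial term beginning with $x$ has idempotent right multiplications on $\bB$, we obtain a meld or the algebra $\bD$ (Lemmas \ref{lem-meld} and \ref{lem-idempotent}).
\item Otherwise all the relevant right multiplications are permutations, and the pigeonhole principle leads to a $p$-cyclic groupoid (Lemma \ref{lem-cyclic}).
\end{itemize}

\begin{lem}\label{lem-reduction}
Let $\bA$ be a clone-minimal groupoid with $\bL \in \Var(\bA)$ and $\bR \notin \Var(\bA)$ which has no nontrivial partial semilattice term operation. Then $\bA$ has a nontrivial subalgebra $\bB$ such that
\begin{equation}\label{eq-star}
g(x,y)\cdot h(x,y) \approx g(x,y) \text{ holds in } \bB \text{ whenever } g \text{ and } h \text{ begin with } x. \tag{$*$}
\end{equation}
\end{lem}
\begin{proof}
Since $\bR \notin \Var(\bA)$, every projection algebra in $\Var(\bA)$ is left-zero. Let $\bB$ be a minimal nontrivial subalgebra of $\bA$, so that its proper subalgebras are left-zero. For $a \ne b$ in $\bB$, the elements $g(a,b)$ with $g$ beginning with $x$ form a subalgebra of $\bB$. It suffices to show that this subalgebra omits $b$.

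Suppose instead that $a \circ b = b$ for some term $x \circ y$ beginning with $x$. Since $\circ$ is the first projection on every left-zero groupoid, including $\bL$, it is nontrivial on $\bA$, and $\{a,b\}$ is not a projection subalgebra. Consider
\[
S = \{t(a,b) \mid t \text{ is a binary term with } t(b,a) = b\}.
\]
This is a subalgebra of $\bB$ containing $a$. It omits $b$ by Lemma \ref{lem-semilattice}, so it is left-zero, and in particular $a \circ S = \{a\}$. Also $b \circ S \subseteq S$: if $t(b,a) = b$, then the term $y \circ t(x,y)$ takes the value $a \circ b = b$ at $(b,a)$. Thus the maps $c \mapsto a \circ c$ and $c \mapsto b \circ c$ both preserve $S$ and fix $b$. It follows that the identities
\begin{equation}\label{eq-left}
x \circ (y_1 \circ (y_2 \circ \cdots (y_n \circ x)\cdots)) \approx x \qquad (n \ge 0)
\end{equation}
hold when the variables take values in $\{a,b\}$. By Lemma \ref{lem-test}, they hold in $\bA$.

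Write $c \to d$ if $d = c_1 \circ (c_2 \circ \cdots (c_n \circ c)\cdots)$ for some $n \ge 0$ and $c_i \in A$. This relation is reflexive and transitive. By \eqref{eq-left}, $c \to d$ implies $c \circ d = c$, and hence $d \to c$. So $\to$ is an equivalence relation. Since $c \circ d$ is always equivalent to $d$, it is a congruence for $\circ$, and $\circ$ is the second projection on the quotient. As $\circ$ generates $\Clo(\bA)$, the quotient is a projection algebra in $\Var(\bA)$. It is therefore left-zero, so $\circ$ is the first projection on it too, and it has only one element. But then $a \to b$, which gives $a \circ b = a$, a contradiction.
\end{proof}

For the next three lemmas, fix $\bB$ as in Lemma \ref{lem-reduction}. It is clone-minimal, because a term which is nontrivial on $\bB$ is nontrivial on $\bA$. Let $\bF$ be the finite free algebra of $\Var(\bB)$ on $x,y$, whose elements we identify with the binary term operations of $\bB$. Put
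\[
X = O(x), \qquad Y = O(y) = \{g(y,x) \mid g \in X\}.
\]
Then $X$ consists of the operations given by terms beginning with $x$, and \eqref{eq-star} says that $X$ and $Y$ are left-zero. So every $g \in X$ acts as the first projection on $X$ and on $Y$. Since $X$ contains the distinct elements $x$ and $xy$, we have $\bL \in \Var(\bB)$. Hence $\bF$ is the disjoint union of $X$ and $Y$, and Lemma \ref{lem-orbits} applies to every $g \in X \setminus \{x\}$.

By Lemma \ref{lem-test}, an absorption identity of $\bB$ may be checked on the subset $\{x,y\}$ of $\bF$. By symmetry, we need only consider assignments which give its right-hand side the value $x$.

The first of the three lemmas is a shortened version of \cite[Lemma 7]{brady}.

\begin{lem}\label{lem-meld}
If $h(x,v) = x$ for some $h \in X \setminus \{x\}$ and $v \in Y$, then $\bB$ is a meld.
\end{lem}
\begin{proof}
Write $v = g(y,x)$ with $g \in X$. Then $\bB$ satisfies $h(x,g(y,x)) \approx x$, and $g \ne x$ because $h \ne x$. We claim that
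\begin{equation}\label{eq-orbit}
h\big(x,\, g(\cdots g(g(w,x),z_1)\cdots,z_n)\big) \approx x \qquad (n \ge 0).
\end{equation}
It suffices to check this for $w, z_1, \dots, z_n \in \{x,y\}$. If $w = x$, then both arguments of $h$ lie in $X$. If $w = y$, then the second argument has the form $g(u,x)$ with $u \in Y$, because $g(-,y)$ is the identity on $Y$. In both cases the value is $x$.

By \eqref{eq-orbit} and Lemma \ref{lem-orbits}, $h(x,c) = x$ for every $c$ in the subalgebra $W = X \cup O(v)$ of $\bF$. So the right orbit of $x$ within $W$ is $\{x\}$ under $h$, and therefore also under $g$. In particular $g(x,v) = x$, and we may repeat the proof of \eqref{eq-orbit} with $g$ in place of $h$. The case $n = 1$ is \eqref{eq-meld}, so $(B,g)$ is a meld. Finally, $f$ is a nontrivial term in $g$ beginning with $x$, so $f = g$ on $B$ by Proposition \ref{prop-free-meld}.
\end{proof}

\begin{lem}\label{lem-idempotent}
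If some $h \in X \setminus \{x\}$ satisfies $h(h(x,y),y) \approx h(x,y)$ in $\bB$, then either $\bB$ is a meld or $\bD \in \Var(\bB)$.
\end{lem}
\begin{proof}
If $h(u,v) = x$ for some $u \in X$ and $v \in Y$, then
\[
h(x,v) = h(h(u,v),v) = h(u,v) = x,
\]
and $\bB$ is a meld by Lemma \ref{lem-meld}. Otherwise $h(X,Y) \subseteq X \setminus \{x\}$, and symmetrically $h(Y,X) \subseteq Y \setminus \{y\}$. Since $h$ is the first projection on $X$ and on $Y$, the partition
\[
\{x\}, \qquad X \setminus \{x\}, \qquad \{y\}, \qquad Y \setminus \{y\}
\]
is a congruence for $h$, and $h$ acts on its classes by the table of $\bD$. As $f$ is a term in $h$, it is a congruence of $\bF$. This term has the value $xy$ in $\bD$, because $f \in X \setminus \{x\}$. So $f$ agrees with $h$ on the quotient, which is therefore $\bD$.
\end{proof}

For $g \in X$, define $g_0 = x$ and $g_{k+1}(x,y) = g(g_k(x,y),y)$, and put $N = |B|!$. Then $g_N \in X$, and $\bB$ satisfies $g_N(g_N(x,y),y) \approx g_N(x,y)$. So Lemma \ref{lem-idempotent} applies unless $g_N = x$ for every $g \in X$. In the remaining case, the idea of counting to obtain \eqref{eq-collision} comes from \cite[Lemmas 4 and 5]{brady}, and the last paragraph of the proof follows \cite{kearnes-szendrei} and \cite[Lemma 4.3]{waldhauser}.

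\begin{lem}\label{lem-cyclic}
If $g_N = x$ for every $g \in X$, then $\bF$ is a $p$-cyclic groupoid for some prime $p$.
\end{lem}
\begin{proof}
For $v = g(y,x) \in Y$, let $\sigma_v$ be the endomorphism of $\bF$ which fixes $x$ and sends $y$ to $v$. It preserves $Y$, and $\sigma_v^N(y) = g_N(y,x) = y$, so it is an automorphism. Hence $xv = \sigma_v(xy) \ne x$. Thus $v \mapsto xv$ maps $Y$ into the smaller set $X \setminus \{x\}$, and there are $u \ne v$ in $Y$ with $xu = xv$. Applying $\sigma_v^{-1}$ and writing $\sigma_v^{-1}(u) = h(y,x)$, we find $h \in X \setminus \{x\}$ with
\begin{equation}\label{eq-collision}
x\cdot h(y,x) = xy.
\end{equation}

Our hypothesis for $g = f$ says that $xy^N \approx x$. We claim that
\[
(x\cdot h(w,z))\,w^{N-1} \approx x.
\]
Again it suffices to take $w,z \in \{x,y\}$. If $w = x$, then all factors lie in $X$. If $w = y$, then $x\cdot h(w,z) = xy$ by \eqref{eq-collision} or by idempotence, and the value is $xy^N = x$. This proves the claim. Multiplying on the right by $w$ gives $x\cdot h(w,z) \approx xw$. By Lemma \ref{lem-orbits}, $X$ and $Y$ are the right orbits of $x$ and $y$ under $h$. So all elements of $X$ act on $\bF$ from the right as $x$ does, and all elements of $Y$ act as $y$ does.

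Right multiplication by $x$ is the identity on $X$, and right multiplication by $y$ is a permutation. Since $X = O(x)$, this permutation acts on $X$ as a single cycle, of length $p = |X| \ge 2$. The same holds on $Y$ with $x$ and $y$ exchanged. So the two right multiplications commute and have order $p$, and $\bF$ satisfies the $p$-cyclic identities. If $p$ had a divisor $d$ with $1 < d < p$, then the nontrivial operation $xy^d$ would preserve the set $\{xy^{dk}, yx^{dk} \mid k \ge 0\}$. This set contains $x$ and $y$ but not $xy$, contradicting clone-minimality. Hence $p$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-taylor}, after exchanging the arguments of $f$ if necessary, we have $\bL \in \Var(\bA)$. If $\bR \in \Var(\bA)$, then case 1 holds by Proposition \ref{prop-band}. So assume that $\bR \notin \Var(\bA)$ and that case 3 fails. Then Lemma \ref{lem-reduction} applies, and by Lemmas \ref{lem-idempotent} and \ref{lem-cyclic}, $\Var(\bA)$ contains a nontrivial $p$-cyclic groupoid for some prime $p$, a nontrivial meld, or $\bD$.

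In the first two situations, Lemma \ref{lem-test} transfers the absorption identities \eqref{eq-cyclic} or \eqref{eq-meld} to $\bA$, giving case 2 or case 4.

If $\bD \in \Var(\bA)$, then Lemma \ref{lem-test} transfers \eqref{D2} to $\bA$. A binary term $g$ with $g(x,y) = xy$ in $\bD$ is nontrivial on $\bA$, so it generates $f$. Hence any pair $\{a,b\}$ on which $g$ is the first projection is a projection subalgebra, and so is left-zero. By Proposition \ref{prop-dispersive}(b), case 5 holds.

The five properties are nice by Theorems \ref{nice-band}, \ref{nice-cyclic}, \ref{nice-semilattice}, \ref{nice-meld} and \ref{nice-dispersive}.
\end{proof}

\end{document}
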